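\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cart}{\Z\,\square\,\Z}
\newcommand{\strong}{\Z\boxtimes\Z}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}

\begin{document}

\title{When are the firefighters enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fire spreads through the Cartesian planar grid, and $f(t)$ vertices may be protected in round $t$. Feldheim and Hod showed that the critical average of $f$ is $3/2$. Which functions $f$ actually control the fire?

When every round has at least one firefighter, we give a necessary and sufficient condition, consisting of four linear inequalities, and we find the optimal number of rounds. If also $f(1)\ge2$, we find the least possible number of burning vertices at every time. For arbitrary $f$, we determine exactly which lower and upper averages $\alpha\le\beta$ guarantee control of every finite fire: those for which $\beta>4$, or $\alpha>1$ and $\beta>3$, or $2/\alpha+1/\beta<2$.
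\end{abstract}

\section{Introduction}

In Hartnell's firefighter problem~\cite{Hartnell}, a finite set of vertices of a graph is initially burning. In round $t=1,2,\ldots$ we may protect up to $f(t)$ vertices that are not burning, and then every unprotected neighbor of a burning vertex catches fire. Both states are permanent. The fire is \emph{controlled} in round $t$ if no new vertex catches fire in that round.

We call $f$ the \emph{schedule} and write $f^*(t)=f(1)+\cdots+f(t)$. Round $t$ is \emph{idle} if $f(t)=0$. A strategy may depend on the whole schedule; it is \emph{online} if its move in round $t$ depends only on $f(1),\ldots,f(t)$.

Our graph is the $4$-regular Cartesian grid $\cart$, except in Corollary~\ref{cor:strong}, which concerns the $8$-regular strong grid $\strong$. Vertices of the grid are called \emph{points}.

\subsection{Previous results}

Wang and Moeller~\cite{WM} showed that $f\equiv1$ cannot control a single-source fire, and that $f\equiv2$ needs exactly $8$ rounds. Their strategy lets $18$ points burn, which Develin and Hartke~\cite{DH} proved optimal by integer programming. Fogarty~\cite{Fogarty} showed that $f\equiv2$ controls every finite fire. Messinger~\cite{Messinger} gave successful periodic schedules with averages arbitrarily close to $3/2$, and Ng and Raff~\cite{NR} showed that every periodic schedule with average above $3/2$ controls every finite fire.

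The closest work to ours is that of Feldheim and Hod~\cite{FH}. Their main theorem says that a single-source fire cannot be controlled if $f^*(t)\le(3t+1)/2$ for all $t$. They also proved that $\liminf f^*(t)/t>3/2$ suffices for every finite fire, and obtained the corresponding threshold $3$ for $\strong$. These results leave undecided the schedules that exceed $(3t+1)/2$ at some time but have lower average at most $3/2$. As they observed, such a schedule can fail even when $\limsup f^*(t)/t$ is close to $4$.

Demange, Ellison and Gentilini~\cite{DEG} noted that a single-source fire can be controlled whenever $f^*(t)\ge4t$ for some $t$. They showed that this can be done online if there are no idle rounds.

\subsection{Our results}

We attach four \emph{key times} $\tau_k=\tau_k(f)$ to a schedule:
\begin{align*}
\tau_1&=\min\{t\ge1: f^*(t)>t\},\\
\tau_2&=\min\{t\ge\tau_1: 2f^*(t)>3t+\tau_1\},\\
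\tau_3&=\min\{t\ge\tau_2: 2f^*(t)>3t+2\tau_1+\tau_2\},\\
\tau_4&=\min\{t\ge\tau_3: f^*(t)\ge t+\tau_1+\tau_2+\tau_3\},
\end{align*}
where $\min\varnothing=\infty$. Our lower bound holds for every schedule.

\begin{thm}\label{thm:lower}
No strategy using $f$ firefighters controls a single-source fire before round $\tau_4$. Moreover, in each round $t<\tau_4$ at least $\sum_{k=1}^4\min(t,\tau_k)-f^*(t)$ points catch fire.
\end{thm}

The hypothesis of the main theorem of~\cite{FH} forces $\tau_2=\infty$, so that theorem is a special case. If no round after $\tau_1$ is idle, Theorem~\ref{thm:lower} has an exact converse.

\begin{thm}\label{thm:upper}
Suppose that $f(t)\ge1$ for all $t>\tau_1$.
\begin{enumerate}
\item[(i)] A single-source fire can be controlled if and only if $\tau_4<\infty$. The earliest round in which this can be done is $\tau_4$.
\item[(ii)] If $f(1)\ge2$, there is an online strategy that attains all the bounds of Theorem~\ref{thm:lower}. It therefore minimizes the number of burning points after every round.
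\end{enumerate}
\end{thm}

For example, $f^*(t)\le(3t+3)/2$ forces $\tau_3=\infty$, whereas $f^*(t)=\lfloor(3t+4)/2\rfloor$ controls the fire in four rounds. The key times of $f\equiv2$ are $1,2,5,8$, which gives the $8$ rounds of~\cite{WM} and, without a computer, the $18$ points of~\cite{DH}. Part~(i) also covers a fire that starts in a ball of radius $r$: precede $f$ by $r$ idle rounds. For all finite fires together, the criterion becomes simpler.

\begin{cor}\label{cor:all}
Suppose that only finitely many rounds are idle. Then $f$ controls every finite fire if and only if $\sup_t\,(f^*(t)-3t/2)=\infty$.
\end{cor}

The same key times, computed for the function $f/2$, govern the strong grid.

\begin{cor}\label{cor:strong}
No strategy using $f$ firefighters controls a single-source fire in $\strong$ before round $\tau_4(f/2)$. If this time is finite and $f(t)\ge2$ for all $t>\tau_1(f/2)$, the fire can be controlled in that round.
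\end{cor}

Idle rounds change the problem, because the fire can get around a wall that is not being extended. The next theorem makes no assumption about them, and settles what the lower and upper averages of a schedule guarantee.

\begin{thm}\label{thm:phase}
Let $0\le\alpha\le\beta\le\infty$, and consider the schedules with $\liminf f^*(t)/t=\alpha$ and $\limsup f^*(t)/t=\beta$. All of them control every finite fire if at least one of the following holds:
\[
\text{(a) }\ \beta>4;\qquad\quad\text{(b) }\ \alpha>1\text{ and }\beta>3;\qquad\quad\text{(c) }\ \frac2\alpha+\frac1\beta<2 .
\]
If none of these holds, some such schedule cannot control even a single-source fire.
\end{thm}

We do not obtain an exact criterion for each individual schedule with idle rounds. The obvious extensions of Theorem~\ref{thm:upper} are false. First, $\beta>3/2$ implies $\tau_4<\infty$, so by Theorem~\ref{thm:phase} the finiteness of $\tau_4$ is not sufficient in general. Second, one cannot restrict attention to strategies that stop each of the four fronts of the fire once, or a bounded number of times. (The fronts are the sides of a bounding rectangle; see Section~\ref{sec:defs}.)

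\begin{prop}\label{prop:thaw}
For every $k$ there is a schedule that controls a single-source fire, but only by strategies in which some front freezes and becomes active again at least $k$ times.
\end{prop}

\subsection{Related work}

The fronts and the potential in Section~\ref{sec:lower} are adapted from~\cite{FH}, where they rest on a neighbor count of Fogarty~\cite{Fogarty}. The order in which we build the sides of a rectangle, and the passage between the two grids, also come from~\cite{FH}. That paper bounds the cost of stopping two fronts. The main new steps here are the exact cost of stopping a third (Lemma~\ref{lem:three}) and the analysis of a fire that escapes from an unfinished enclosure (Section~\ref{sec:three}). For the latter we follow the fronts of a box smaller than the fire, an idea used in another form by Deutch, Feldheim and Hod~\cite{DFH} for multi-layered grids. Our online strategy extends two walls in alternate rounds, as in~\cite{DEG}.

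In Bressan's continuous version of the problem~\cite{Bressan}, barriers are curves built at constant speed; see~\cite{BT} for a recent lower bound on that speed. Kim et al.~\cite{KKKLS} showed that barriers which only delay the fire are useful in an $\ell_1$ half-plane. Proposition~\ref{prop:thaw} is in the same spirit.

\bigskip

Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:phase} prove Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:phase}, respectively. Section~\ref{sec:cors} proves the two corollaries and Proposition~\ref{prop:thaw}.

From now on we rotate the Cartesian grid by $45^\circ$. Its points are the pairs $(x,y)\in\Z^2$ with $x\equiv y$, where all congruences are modulo $2$. The neighbors of $(x,y)$ are $(x\pm1,y\pm1)$, and its distance from the origin is $\max(|x|,|y|)$. A \emph{box} is a closed axis-parallel rectangle with corners in $\Z^2$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

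\subsection{Time-line}

Fix a strategy against a fire that starts at the origin. Let $B(t)$ and $P(t)$ be the sets of burning and of protected points at the end of round $t$. Thus $B(0)=\{(0,0)\}$, $|P(t)|\le f^*(t)$, and every neighbor of $B(t)$ lies in $B(t+1)\cup P(t+1)$. A point that catches fire in round $t$ has a neighbor that caught fire in round $t-1$. Hence both its coordinates are congruent to $t$.

\subsection{Definitions and simple claims}\label{sec:defs}

\paragraph{Walls.}
A \emph{wall} is a simple path or cycle made of horizontal and vertical unit segments with endpoints in $\Z^2$. An edge of the grid can meet a wall only at a point, so the fire cannot cross a wall whose points are protected. Exactly every second integer pair along a wall is a point, which gives the following counts.

\begin{claim}\label{clm:count}
A closed wall of length $\ell$ has $\ell/2$ points. A wall of length $\ell\ge1$ with two ends has at most $\ell/2+1$ points. Apart from its ends it has at most $\ell/2$ points, with equality only if neither end is a point.
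\end{claim}

\paragraph{Fronts.}
For $t\ge1$ let
\[
Q(t)=[-c_\dW(t),c_\dE(t)]\times[-c_\dS(t),c_\dN(t)]
\]
be the smallest box containing $B(t-1)$ in its interior. Its sides $\dN,\dE,\dS,\dW$ are the \emph{fronts}. Put $w=c_\dE+c_\dW$, $h=c_\dN+c_\dS$ and $\rho=w+h$. Let $Z_i(t)$ be the set of points of $B(t)$ on side $i$ of $Q(t)$, a corner belonging to both of its sides. For a set $J$ of fronts write $Z_J=\bigcup_{i\in J}Z_i$.

\paragraph{Active and frozen fronts.}
Front $i$ is \emph{active} in round $t$ if $Z_i(t)\ne\varnothing$, and \emph{frozen} otherwise. We have $c_i(1)=1$, and $c_i(t+1)-c_i(t)$ is $1$ if $i$ is active in round $t$ and $0$ if it is frozen. The parity of newly burning points gives the next claim.

\begin{claim}\label{clm:parity}
If $t=1$, or if front $i$ is active in round $t-1$ or in round $t$, then $c_i(t)\equiv t$.
\end{claim}

Let $t_k\le\infty$ be the first round in which at least $k$ fronts are frozen. In round $s$ the number of active fronts is at least the number of $k$ with $s<t_k$. Summing over $s<t$ gives
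\begin{equation}\label{eq:rho}
\rho(t)\ge\sum_{k=1}^4\min(t,t_k).
\end{equation}

\subsection{Bounding the potential}

Let $p(t)=|P(t)\cap Q(t)|\le f^*(t)$. The \emph{potential} of a set $J$ of fronts is
\[
\Phi_J(t)=p(t)+|Z_J(t)|-\sum_{i\in J}c_i(t).
\]

\begin{lem}\label{lem:mono}
For every $J$, the potential $\Phi_J(t)$ is non-decreasing in $t$.
\end{lem}

\begin{proof}
Let $Y_i$ be the set of neighbors of $Z_i(t)$ that lie one step further out in direction $i$, and let $Y_J=\bigcup_{i\in J}Y_i$. The set $Y_i$ lies on side $i$ of $Q(t+1)$ and outside $Q(t)$. If $i$ is active, then $|Y_i|\ge|Z_i(t)|+1$.

Two sets $Y_i,Y_j$ can meet only if $i$ and $j$ are adjacent and active, and only in their common corner of $Q(t+1)$. The only neighbor of that corner in $Q(t)$ is the corresponding corner of $Q(t)$, which must then lie in $Z_i(t)\cap Z_j(t)$. No point lies on three sides, so inclusion--exclusion gives
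\[
|Y_J|\ge|Z_J(t)|+\sum_{i\in J}\bigl(c_i(t+1)-c_i(t)\bigr).
\]
Each point of $Y_J$ either belongs to $Z_J(t+1)$ or is counted in $p(t+1)$ but not in $p(t)$.
\end{proof}

\begin{lem}\label{lem:pot}
Let $J,K$ be disjoint sets of fronts, and suppose that each $i\in K$ is frozen in some round $s_i\le t$. Then
\[
p(t)+|Z_J(t)|\ge\sum_{i\in J}c_i(t)+\sum_{i\in K}c_i(s_i).
\]
The inequality is strict if $0<|J\cup K|<4$.
\end{lem}

\begin{proof}
Each corner of $Q(1)$ is burning or protected after round $1$. Hence $\Phi_{J\cup K}(1)\ge0$, strictly if $0<|J\cup K|<4$. If $i\in I$ is frozen in round $s$, then $\Phi_{I\setminus\{i\}}(s)=\Phi_I(s)+c_i(s)$. Start with $I=J\cup K$, remove each $i\in K$ in round $s_i$, and use Lemma~\ref{lem:mono} between removals.
\end{proof}

When we apply this lemma, $K$ is empty unless specified. Taking all four fronts and writing $Z(t)$ for the union of the sets $Z_i(t)$, we get
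\begin{equation}\label{eq:all}
f^*(t)\ge p(t)\ge\rho(t)-|Z(t)|.
\end{equation}

\begin{lem}\label{lem:two}
If at least two fronts are frozen in round $t$, then $2f^*(t)\ge\rho(t)$. The inequality is strict for $t=t_2$.
\end{lem}

\begin{proof}
Suppose that two opposite fronts are frozen, say $\dE$ and $\dW$. Lemma~\ref{lem:pot} for these two gives $f^*(t)>w(t)$. By Claim~\ref{clm:count} we have $|Z(t)|\le w(t)$, so \eqref{eq:all} gives $f^*(t)\ge h(t)$. Add the two bounds.

Otherwise we may assume that exactly $\dN$ and $\dE$ are frozen. The other two sides form a wall of length $\rho(t)$, and $Z(t)$ lies on it and avoids its ends. So $2|Z(t)|\le\rho(t)$, and \eqref{eq:all} applies. If $t=t_2$, then either $t=1$ or one of the frozen fronts, say $\dN$, was active in round $t-1$. By Claim~\ref{clm:parity}, $c_\dN(t)\equiv c_\dW(t)$. Thus one end of the wall is a point, and $2|Z(t)|<\rho(t)$.
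\end{proof}

For the third front we allow the required inequality to appear before round $t_3$. This deals with strategies that release some fronts in order to freeze others.

\begin{lem}\label{lem:three}
If $t_3<\infty$, then $2f^*(v)-3v>2t_1+t_2$ for some $v\in[t_2,t_3]$.
\end{lem}

\begin{proof}
Write $t=t_3$, and assume that $\dN,\dE,\dW$ are frozen in round $t$. On $[t_2,t]$ the function $R(v)=\rho(v)-2v$ is non-decreasing, and it is at least $t_1+t_2$ by \eqref{eq:rho}.

Let $v\le t$ be such that $\dN,\dS$ are not both frozen in any round of $[v,t)$, and $\dE,\dW$ are not both frozen in round $v-1$ (a vacuous condition if $v=1$). We first show that
\begin{equation}\label{eq:late}
2f^*(t)-3t\ge R(t)+h(v)-v+1 .
\end{equation}
By \eqref{eq:all}, $2f^*(t)\ge\rho(t)+h(t)+w(t)-2|Z_\dS(t)|$. We have $h(t)\ge h(v)+t-v$ and $w(t)\ge2|Z_\dS(t)|$, so it is enough that one of these be strict. If the second is an equality, Claims~\ref{clm:count} and~\ref{clm:parity} show that $t>1$ and that $\dE,\dW$ were both frozen in round $t-1$. Then $v\le t-1$. Also $\dN,\dS$ were both active in round $t-1$, since $t-1<t_3$. So the first inequality is strict.

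\medskip\noindent\emph{Case 1: $\dN$ and $\dS$ are never both frozen before round $t$.}
Apply \eqref{eq:late} with $v=t_1$, noting that $h(t_1)=2t_1$.

\medskip\noindent\emph{Case 2: they are both frozen in some round before $t$.}
Let $s$ be the last such round. Then $s\ge t_2$, and $\dE,\dW$ are active in round $s$. Let $u\in(s,t]$ be the first later round in which one of them, say $\dE$, is frozen. Lemma~\ref{lem:pot} with $J=\{\dE,\dW\}$ and $K=\{\dN,\dS\}$ gives
\[
2f^*(u)+2|Z_\dW(u)|\ge2w(u)+2h(s)=4u+2R(s).
\]
If $\dW$ is also frozen in round $u$, then $u$ is the required round. Assume it is active, so that $u<t$. The set $Z_\dW(u)$ lies strictly between the top and the bottom of $Q(u+1)$, so $2|Z_\dW(u)|\le h(u+1)$. Together with \eqref{eq:late} for $v=u+1$, this yields
\[
2f^*(u)-3u\ge2R(s)+u-h(u+1),\qquad 2f^*(t)-3t\ge R(t)+h(u+1)-u .
\]
The right-hand sides add up to $2R(s)+R(t)\ge3t_1+3t_2\ge2(2t_1+t_2)$. So $u$ or $t$ is the required round, unless equality holds throughout.

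Equality would mean that $R(s)=R(t)=2t_1$ and that $h(u+1)=2|Z_\dW(u)|$ is even. Then exactly two fronts are frozen in each round of $[s,t)$. Consequently $u=s+1$, and exactly one of $\dN,\dS$ is active in round $u$, so $h(u+1)=h(s)+1$. But $\rho(s)=2s+2t_1$ is even, and $w(s)$ is even by Claim~\ref{clm:parity}. Hence $h(u+1)$ is odd, a contradiction.
\end{proof}

All four fronts are frozen in a round in which the fire is controlled. So the next proposition, with \eqref{eq:rho} and \eqref{eq:all}, proves Theorem~\ref{thm:lower}.

\begin{prop}
We have $t_k\ge\tau_k$ for $k=1,2,3,4$.
\end{prop}

\begin{proof}
We use induction on $k$, and may assume $t_k<\infty$. Lemma~\ref{lem:pot} for a single frozen front gives $f^*(t_1)>t_1$. Lemma~\ref{lem:two} and \eqref{eq:rho} give $2f^*(t_2)>3t_2+\tau_1$. Lemma~\ref{lem:three} gives a round $v\in[\tau_2,t_3]$ with $2f^*(v)>3v+2\tau_1+\tau_2$. Finally, \eqref{eq:all} and \eqref{eq:rho} give $f^*(t_4)\ge t_4+\tau_1+\tau_2+\tau_3$.
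\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\subsection{Building a rectangle}

Call $e(t)=f^*(t)-t$ the \emph{surplus}. It decreases only in idle rounds.

\begin{lem}\label{lem:rect}
Let $1\le r_1\le r_2\le r_3\le r_4$ be integers such that $e(r_4)\ge r_1+r_2+r_3$ and
\[
2e(t)>\begin{cases}
0,& r_1\le t<r_2;\\
r_1+r_2,& r_2\le t<r_3;\\
2r_1+r_2+r_3,& r_3\le t<r_4.
\end{cases}
\]
Then a single-source fire can be controlled in round $r_4$.
\end{lem}

\begin{proof}
Protect the points on the boundary of $[-r_3,r_2]\times[-r_4,r_1]$ in order of distance from the origin. None is at distance less than $r_1$. In the three ranges above, the part of the boundary within distance $t$ is a wall of length $2t$, $2t+r_1+r_2$ and $2t+2r_1+r_2+r_3$, respectively. This length is less than $2f^*(t)$, so the wall has at most $f^*(t)$ points by Claim~\ref{clm:count}. The whole boundary has $r_1+r_2+r_3+r_4\le f^*(r_4)$ points. Thus every boundary point is protected before the fire can reach it.

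If $r_3=1$, all neighbors of the origin are on the boundary. Otherwise the interior has at least two rows and two columns, so each of its points is joined to the origin by a shortest path that stays in the interior. All of them then burn by round $r_4-1$. In either case nothing catches fire in round $r_4$.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:upper}, the surplus is non-decreasing from round $\tau_1$ on. If $\tau_4<\infty$, take $r_k=\tau_k$. By the definition of the key times, each condition of the lemma holds at the start of its range, and therefore throughout it. With Theorem~\ref{thm:lower}, this proves part~(i).

\subsection{An optimal online strategy}

Now let $f(1)\ge2$, so that $\tau_1=1$ and no round is idle. Let $\Sigma_t$ be the set of $4t$ points at distance $t$ from the origin, in cyclic order. A corner of $\Sigma_{t+1}$ has one neighbor in $\Sigma_t$, the corresponding corner. Every other point of $\Sigma_{t+1}$ has two, which are consecutive. So if $A$ is a nonempty proper arc of $\Sigma_t$ containing $j$ corners, its neighbors in $\Sigma_{t+1}$ form an arc $A^+$ of $|A|+1+j$ points.

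We keep the set $A_t$ of points that catch fire in round $t$ an arc of $\Sigma_t$. Let $A_0^+$ be $\Sigma_1$, viewed as an arc with eastern end $(1,1)$ and western end $(-1,1)$. In round $t$ each firefighter shortens $A_{t-1}^+$ by one point at one of its ends, and $A_t$ is what remains. We stop when the arc is exhausted.

\paragraph{First phase.}
The western end receives the first firefighter of each odd round, and all others go to the eastern end. The phase ends as soon as the south-eastern corner of the current $\Sigma_t$ is protected, say in round $s$.

\paragraph{Second phase.}
The eastern end receives one firefighter in each of the rounds $s+2,s+4,\ldots$. All others, including those left over in round $s$, go to the western end.

\medskip

Each end is served in round $1$ and in at least one of any two consecutive rounds. This keeps the fire from spreading inwards. Indeed, for $t\ge2$, a point of $A_{t-1}^+$ has a neighbor in $\Sigma_{t-1}\setminus A_{t-1}$ only if it is an end of $A_{t-1}^+$. That neighbor is the point just beyond the same end of $A_{t-1}$. If the end of $A_{t-1}^+$ burns, it was not served in round $t$. It was therefore served in round $t-1$, and the neighbor is protected.

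As long as a southern corner belongs to $A_t$, the part of $A_t$ from the corresponding end to this corner, inclusive, has $t+1-q$ points, where $q$ is the number of firefighters that the end has received. Hence $s$ is the first round with $f^*(t)-\lceil t/2\rceil\ge t+1$. This says that $2f^*(t)>3t+1$, so $s=\tau_2$. Afterwards the southern side gains a point in each round and loses one at its eastern end in every second round, so the eastern end does not reach the south-western corner. The western end reaches it in the first round $t\ge\tau_2$ with
\[
f^*(t)-\bigl(\tau_2+1+\lfloor(t-\tau_2)/2\rfloor\bigr)\ge t+1 .
\]
This says that $2f^*(t)>3t+2+\tau_2$, so that round is $\tau_3$.

Thus $A_t$ has two corners for $t<\tau_2$, one for $\tau_2\le t<\tau_3$, and none later. By induction,
\[
|A_t|=1+\min(t,\tau_2)+\min(t,\tau_3)+t-f^*(t)
\]
until the arc is exhausted. By this formula the arc is exhausted no later than round $\tau_4$, and by Theorem~\ref{thm:lower} no earlier. This proves part~(ii).

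\section{Proof of Theorem~\ref{thm:phase}}\label{sec:phase}

\subsection{Sufficiency}\label{sec:suff}

Let $f_r$ be the schedule $f$ preceded by $r$ idle rounds. Every finite fire is contained in a ball, and a strategy that controls a fire also controls any smaller one. So $f$ controls every finite fire if and only if every $f_r$ controls a single-source fire. The delay changes neither $\alpha$ nor $\beta$, so it is enough to treat a single source. We use Lemma~\ref{lem:rect}.

In case (a), take $r_1=r_2=r_3=r_4=T$ with $f^*(T)\ge4T$. In case (b), choose $r_1$ with $e(t)>0$ for all $t\ge r_1$, and then $r_2=r_3=r_4=T\ge r_1$ with $f^*(T)\ge3T+r_1$.

In case (c), choose $1<a<\alpha$ and $0<b<\beta$ with $2/a+1/b<2$, so that $\theta=2b(1-1/a)>1$. There are arbitrarily large $T$ such that $f^*(T)\ge bT$ and $f^*(t)\ge at$ for all $t\ge T$. For such $T$ and all $t\ge T$,
\[
2e(t)\ge2(1-1/a)f^*(t)\ge\theta T .
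\]
Choose $r_1,r_2,r_3,r_4$ among these $T$, each sufficiently larger than the one before.

\subsection{Reduction to a single burst}

The schedules that fail consist of rare large bursts, each followed by a long idle period. The key fact is that the fire recovers from each burst.

\begin{prop}\label{prop:burst}
Let $0<a\le b<m$, where either $m=4$ and $a<1$, or $m=3$, $a>1$ and $2/a+1/b>2$. For every $C\ge0$ and every sufficiently large $T$ there is $C'=C'(a,b,C,T)\ge0$ with the following property. If $f^*(t)\le\max(bT,at)$ for all $t\ge T$, then every strategy with $\rho(T)\ge mT-C$ satisfies $\rho(t)\ge mt-C'$ for all $t\ge T$.
\end{prop}

Assume the proposition, and suppose that (a), (b) and (c) all fail. If $\beta=0$, take $f\equiv0$. Otherwise let $m=4$ if $\alpha\le1$ and $m=3$ if $\alpha>1$. Let $\lambda_k$ increase strictly to $1$, with $\lambda_1$ close to $1$. Put $b_k=\lambda_k\beta$ and $a_k=\lambda_k\alpha$, except that $a_k=b_k/(k+4)$ if $\alpha=0$. Each pair $(a_k,b_k)$ satisfies the hypothesis of the proposition. Define a schedule by $f^*(t)=0$ for $t<T_1$ and
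\[
f^*(t)=\lfloor\max(b_kT_k,a_kt)\rfloor\qquad\text{for }T_k\le t<T_{k+1}.
\]
Here $C_1=0$, $T_k\ge C_k$ is sufficiently large for $(a_k,b_k,C_k)$, $C_{k+1}=C'(a_k,b_k,C_k,T_k)$, and $T_{k+1}>b_kT_k/a_k+1$. The function $f^*$ is non-decreasing, and its lower and upper averages are $\alpha$ and $\beta$.

The value $\rho(T_{k+1})$ does not change if we make all rounds from $T_{k+1}$ on idle. So the proposition applies to each burst in turn, and every strategy satisfies $\rho(T_k)\ge mT_k-C_k\ge2T_k$ for all $k$. The fire is never controlled.

\medskip

It remains to prove Proposition~\ref{prop:burst}. Put $U=\lfloor bT/a\rfloor$, so that $f^*(t)\le bT$ for $t\le U$ and $f^*(t)\le at$ for $t>U$. If every front were frozen in some round of $[T,U]$, Lemma~\ref{lem:pot} with all four fronts in $K$ would give $bT\ge\rho(T)\ge mT-C$. This is false for large $T$. By symmetry we may assume that
\begin{equation}\label{eq:south}
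\text{$\dS$ is active in every round of $[T,U]$.}
\end{equation}

\subsection{Recovery of four fronts}

Let $m=4$, and take $T>C/(1-a)$. Since every $c_i(T)$ is at most $T$, we have $c_\dS(T)\ge T-C$. If $t>U$ were the first round after $T$ with $\dS$ frozen, Lemma~\ref{lem:pot} would give $at\ge c_\dS(t)\ge t-C$, which is false. So $\dS$ stays active, and $h(t)\ge t-C$ for $t\ge T$.

Three fronts cannot be frozen in a round $t>U$, as \eqref{eq:all} would give $at\ge h(t)\ge t-C$. Hence $\rho(t)\ge2(t-U)$. By Lemma~\ref{lem:two}, at most one front is frozen in each round from some $U_1>U$ on. This time, like $U_2$ and $U_3$ below, depends only on $a,b,T$.

Suppose that front $j$ is frozen in round $s\ge U_1$, and let $t$ be the first later round in which a given front $i\ne j$ is frozen. Lemma~\ref{lem:pot} with $J=\{i\}$ and $K=\{j\}$ gives
\[
at\ge c_j(s)+c_i(t)=c_j(s)+c_i(s)+t-s\ge t-U_1 .
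\]
This bounds $t$. So from some round $U_2$ on, all fronts but one, say $i$, are always active.

Finally, suppose that $i$ is frozen in a round $t\ge U_2$. Apply Lemma~\ref{lem:pot} to $i$ and its two adjacent fronts. Each of these two has length at most $c_i(t)+t$, so
\[
at\ge c_i(t)+2(t-U_2)-(c_i(t)+t+2)=t-2U_2-2 .
\]
Therefore all four fronts are active from some round $U_3$ on, and we may take $C'=4U_3$.

\subsection{Recovery of three fronts}\label{sec:three}

Let $m=3$. The hypothesis gives $1<a<3/2$ and $\gamma=1-2b(a-1)/a>0$. We have
\begin{equation}\label{eq:gamma}
(2a-2)U\le(1-\gamma)T,\qquad\text{and}\qquad f^*(t)\le a(t+1)\ \text{ for }t\ge U.
\end{equation}

Suppose first that no round of $[T,U]$ has three frozen fronts. Then, for large $T$,
\[
\rho(U)\ge T+2U-C\ge2aU+\gamma T-C>2a(U+1).
\]
Whenever $t\ge U$ and $\rho(t)>2a(t+1)$, Lemma~\ref{lem:two} gives $\rho(t+1)\ge\rho(t)+3>2a(t+2)$. By induction $\rho(t)\ge3(t-U)$, as required.

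From now on assume that three fronts are frozen in some round of $[T,U]$. The fire may later leave this enclosure in the south and travel north along the outside of its walls. The box $Q(t)$ does not record this northward advance, so we restart the fronts at the opening and treat the enclosure as a solid obstacle.

\paragraph{Bottlenecks.}
A \emph{bottleneck} consists of a round $s\in[T,U]$, a box $O$ containing the origin, of even width $w_0$ and of height $h_0$, and a set $X\subseteq B(s)$ of points on the bottom side of $O$ other than its corners. Writing $\Lambda=2|P(s)\cap O|+2|X|$, we require
\begin{equation}\label{eq:neck}
h_0\ge s-C,\qquad w_0+h_0\ge3T-C,\qquad \Lambda\ge w_0+h_0+s+2T-C-1 .
\end{equation}

A bottleneck exists. Let $s$ be the first round of $[T,U]$ with three frozen fronts; by \eqref{eq:south} these are $\dN,\dE,\dW$. Let $X=Z_\dS(s)$, and let $O$ be $Q(s)$, widened by one if its width is odd. Since $w(T)\le2T$, we have $h(s)\ge h(T)+s-T\ge s-C$. Also $\rho(s)\ge T+2s-C\ge s+2T-C$, and \eqref{eq:all} gives $\Lambda\ge2\rho(s)\ge w_0+h_0-1+\rho(s)$. These imply \eqref{eq:neck}.

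Fix a bottleneck with $s$ as large as possible. For large $T$ we have $\Lambda\ge6T-2C-1>2bT$.

\paragraph{The new fronts.}
Let $Q'(s)$ be the bottom side of $O$, regarded as a box of height zero. Put $Z'_\dS(s)=X$, and $Z'_i(s)=\varnothing$ for the other three sides. For $t\ge s$, call side $i$ of $Q'(t)$ active if $Z'_i(t)\ne\varnothing$, and frozen otherwise. Obtain $Q'(t+1)$ by moving each active side one step outwards, and let $Z'_i(t+1)$ be the set of points of $B(t+1)\setminus O$ on its side $i$. For the rest of this section, ``active'' and ``frozen'' refer to these new fronts.

Let $d_i(t)$ be the distance between side $i$ of $Q'(t)$ and side $i$ of $Q'(s)$, and put
\[
\mu=d_\dE+d_\dW,\qquad \nu=d_\dN+d_\dS,\qquad \kappa=\min(d_\dN,h_0),\qquad p'(t)=|P(t)\cap(O\cup Q'(t))| .
\]
The box $Q'(t)$ has width $w_0+\mu$ and height $\nu$.

\begin{lem}\label{lem:ext}
Let $t\ge s$. Suppose that $\dS\in J$, or that $\dS$ is frozen in some round of $[s,t]$. Then
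\[
2p'(t)+2|Z'_J(t)|\ge\Lambda+2\sum_{i\in J}d_i(t)-
\begin{cases}\kappa(t)+1,&\dN\in J;\\0,&\dN\notin J.\end{cases}
\]
\end{lem}

\begin{proof}
Follow the proof of Lemma~\ref{lem:mono} for the potential $p'+|Z'_J|-\sum_{i\in J}d_i$, now omitting the points of $O$ from the sets $Y_i$. Each $Y_i$ still lies on side $i$ of the next box, because a point of $Z'_i$ at a corner makes the adjacent side active as well. The overlaps at corners are bounded as before.

Only $Y_\dN$ can lose points to $O$. This requires $d_\dN<h_0$ and a point of $Z'_\dN$ in one of the two columns next to $O$. In such a round we still have $|Y_\dN|\ge|Z'_\dN|$, by sending each point to its upper neighbor on the side away from $O$. So the potential drops by at most $1$. As $w_0$ is even, both columns have their points in rows of the same parity. Hence at most $(\kappa(t)+1)/2$ rounds before $t$ cause a drop.

If $\dS\in J$, the potential starts at $\Lambda/2$, and the lemma follows. Otherwise start with $J\cup\{\dS\}$ and remove $\dS$ in a round in which it is frozen, as in Lemma~\ref{lem:pot}.
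\end{proof}

\begin{lem}\label{lem:open}
The front $\dS$ is active in every round of $[s,U]$. At least one of $\dE,\dW$ is active in every round of $(s,U]$.
\end{lem}

\begin{proof}
If $\dS$ were frozen, Lemma~\ref{lem:ext} with $J=\{\dS\}$ would give $2bT\ge\Lambda$.

Suppose that $t=s+\sigma$ is the first round of $(s,U]$ in which $\dE$ and $\dW$ are both frozen. At time $t$ we have $d_\dS=\sigma$ and $\mu\ge\sigma-1$. The front $\dN$ is frozen in rounds $s$ and $s+1$, when it lies in $O$. So $d_\dN\le\max(0,\sigma-2)\le\max(0,\mu-1)$.

Let $O'$ be the smallest box containing $O\cup Q'(t)$, widened by one if $\mu$ is odd. Its height is at least $h_0+\sigma$. By the bound on $d_\dN$, the sum of its width and height is at most $w_0+h_0+2\mu+\sigma$. The set $X'=Z'_\dS(t)$ lies on its bottom side and avoids the corners. Lemma~\ref{lem:ext} with $J=\{\dE,\dS,\dW\}$ gives
\[
2|P(t)\cap O'|+2|X'|\ge\Lambda+2\mu+2\sigma .
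\]
So $(t,O',X')$ satisfies \eqref{eq:neck}, contrary to the maximality of $s$.
\end{proof}

For the new fronts, the role of $\rho$ is played by $\Psi=\Lambda-w_0+\mu+\nu-\kappa$.

\begin{lem}\label{lem:exttwo}
If at least two fronts are frozen in round $t\ge s$, then $2f^*(t)\ge\Psi(t)-1$.
\end{lem}

\begin{proof}
We omit the argument $t$, and write $Z'$ for the union of the sets $Z'_i$. Lemma~\ref{lem:ext} for all four fronts gives
\begin{equation}\label{eq:extall}
2f^*\ge\Lambda+2\mu+2\nu-\kappa-1-2|Z'| .
\end{equation}
We bound the number of burning points on the active fronts by Claim~\ref{clm:count}.

\medskip\noindent\emph{Case 1: two adjacent fronts are frozen.}
Then $2|Z'|\le w_0+\mu+\nu$, and \eqref{eq:extall} suffices.

\medskip\noindent\emph{Case 2: $\dN$ and $\dS$ are frozen.}
Then $|Z'|\le\nu$, so $2f^*\ge\Lambda+2\mu-\kappa-1$. Lemma~\ref{lem:ext} with $J=\{\dN,\dS\}$ gives $2f^*\ge\Lambda+2\nu-\kappa-1$. Average the two bounds.

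\medskip\noindent\emph{Case 3: $\dE$ and $\dW$ are frozen.}
If $d_\dS\ge d_\dN$, take $J=\{\dE,\dS,\dW\}$ to get
$2f^*\ge\Lambda+2\mu+2d_\dS-(w_0+\mu)\ge\Psi$.
If $d_\dS<d_\dN$, then $\dS$ has been frozen before, so $J=\{\dE,\dW\}$ gives $2f^*\ge\Lambda+2\mu$. Also $|Z'|\le w_0+\mu$, so \eqref{eq:extall} gives $2f^*\ge\Lambda+2\nu-2w_0-\kappa-1$. Average the last two bounds.
\end{proof}

We now show by induction that at least three fronts are active in every round $t\ge U$. By Lemma~\ref{lem:open} and \eqref{eq:neck},
\[
\Psi(U)\ge\Lambda-w_0+2(U-s)-1\ge h_0-s+2T+2U-C-2 .
\]
The weights $3-2a$ and $2a-2$ are positive and add up to $1$, so
\[
\kappa(t)-\kappa(U)\le\min(t-U,h_0)\le(3-2a)(t-U)+(2a-2)h_0 .
\]
If at least three fronts are active in each round of $[U,t)$, it follows that
\begin{align*}
\Psi(t)-2at&\ge\Psi(U)-2aU-(2a-2)h_0\\
&\ge(3-2a)h_0-s+2T-(2a-2)U-C-2\\
&\ge2T-2(2a-2)U-2C-2\\
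&\ge2\gamma T-2C-2 .
\end{align*}
The third line uses $h_0\ge s-C$ and $s\le U$, and the fourth uses \eqref{eq:gamma}. For large $T$ we obtain $\Psi(t)-1>2a(t+1)\ge2f^*(t)$. By Lemma~\ref{lem:exttwo}, at least three fronts are active in round $t$ too.

Thus $\mu(t)+\nu(t)\ge3(t-U)$. A side of $Q'$ moves only when it carries a burning point, and $O$ contains the origin. Hence $c_i(t)\ge d_i(t)$ for $i\ne\dN$, and $c_\dN(t)\ge d_\dN(t)-h_0$. Since $2|X|\le w_0$, we have $\Lambda-w_0\le2bT$, and so $h_0\le2bT+C+1$ by \eqref{eq:neck}. Therefore
\[
\rho(t)\ge3t-(3U+2bT+C+1)
\]
for $t\ge U$, and trivially for $t<U$. This proves Proposition~\ref{prop:burst}, and with it Theorem~\ref{thm:phase}.

\section{Proof of Corollaries~\ref{cor:all} and~\ref{cor:strong} and of Proposition~\ref{prop:thaw}}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We use the delayed schedules $f_r$ of Section~\ref{sec:suff}. If $f^*(t)-3t/2$ is bounded above, then for large $r$ we have $f_r^*(t)\le3t/2$ for all $t$, and $f_r$ fails by Theorem~\ref{thm:lower}.

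Otherwise fix $r$, and let $e$ be the surplus of $f_r$. It is non-decreasing from some round on, and $2e(t)-t$ is unbounded above. Beyond that round we can choose $r_1<r_2<r_3<r_4$ in turn so that $e(r_1)>0$, $2e(r_2)>r_1+r_2$, $2e(r_3)>2r_1+r_2+r_3$ and $e(r_4)\ge r_1+r_2+r_3$. Lemma~\ref{lem:rect} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
We use the correspondence of~\cite{FH}. Whenever a strategy in $\strong$ protects $(x,y)$ in round $t$, protect $(2x,2y)$ in the rotated Cartesian grid in round $2t$. Points with odd coordinates are never protected. By induction, $(2x,2y)$ catches fire in round $2t$ exactly when $(x,y)$ does so in round $t$. So control of the strong grid in round $t$ gives control of the Cartesian grid in round $2t$, with the schedule $g$ given by $g^*(t)=f^*(\lfloor t/2\rfloor)$. The odd rounds of $g$ are idle, so its finite key times are even, and comparing the definitions gives $\tau_k(g)=2\tau_k(f/2)$. The lower bound follows from Theorem~\ref{thm:lower}.

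For the upper bound, build the rectangle of Lemma~\ref{lem:rect} in $\strong$ with $r_k=\tau_k(f/2)$. There a wall of length $\ell$ has $\ell+1$ vertices, or $\ell$ if it is closed. Since $f^*(t)-2t$ is non-decreasing from round $r_1$ on, each of the three wall lengths in the proof of that lemma is less than $f^*(t)$. The perimeter is at most $f^*(r_4)$. So the rectangle is built in time, and its interior has burnt by round $r_4-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thaw}]
Let $n$ be large in terms of $k$. Constants implied by $O(1)$ depend only on $k$. We describe a strategy and let $f(t)$ be the number of firefighters it uses in round $t$.

Do nothing before round $n$. From then on, keep the fire below a protected wall that reaches from $x=-t$ to $x=t$ in round $t$. The wall starts on the line $y=n$, and its two ends are extended horizontally. After each of the rounds $s=2n,3n,\ldots,(k+1)n$, pause for $d$ rounds, where $d\ge1$ is minimal with $f^*(s)<s+d$. Let $y_0$ be the height of the ends in round $s$. After the pause, all burning points that have passed the wall satisfy $|x|>s-d$ and $y<y_0+d$. In round $s+d+1$ protect the points of
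\[
\{|x|=s-d,\ y_0\le y\le y_0+d\}\cup\{s-d\le|x|\le s+d+1,\ y=y_0+d\},
\]
and go on extending the ends at height $y_0+d$. By induction over the pauses, $d=O(1)$ and $f^*(t)\le t+O(1)$. In round $T=(k+2)n$, close the wall along $|x|=T$ and $y=-T$. This controls the fire with $3T+n+O(1)$ firefighters in total.

Now take any strategy that controls the fire with this schedule. No front is frozen before round $n$. If a second front became frozen for the first time in a round $t<T$, Lemma~\ref{lem:pot} would give $f^*(t)\ge t+n$. So we may assume that $\dE,\dS,\dW$ are active in all rounds before $T$. If $\dN$ is frozen in a round $t<T$, then $|Z_\dE(t)|+|Z_\dW(t)|\le h(t+1)=c_\dN(t)+t+1$. The strict form of Lemma~\ref{lem:pot} with $J=\{\dN,\dE,\dW\}$ then gives $f^*(t)\ge t$. Hence $\dN$ is active in the last round of each of the $k$ pauses.

On the other hand, by \eqref{eq:all} control requires at least $\rho(T)=3T+c_\dN(T)$ firefighters. So $c_\dN(T)\le n+O(1)$, which means that $\dN$ is active in only $O(1)$ rounds of $[n,T)$. It is therefore frozen at some time before the first pause and between any two consecutive pauses.
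\end{proof}

\end{document}
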